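\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inr}[1]{\left\langle #1 \right\rangle}
\newcommand{\sign}{\operatorname{sign}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{Random hyperplane tessellations and the volume of a simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Dirksen, Mendelson and Stollenwerk estimated how many gaussian hyperplanes with uniform shifts suffice to encode all the distances in a bounded set $T\subset\R^n$ up to an additive error $\delta$. We give a short proof of their theorem. It rests on one observation: if $k$ given hyperplanes separate a point from one of its neighbours, then their shifts lie in a small $k$-dimensional simplex. The only results quoted are Hoeffding's inequality and gaussian concentration. The proof also removes the logarithmic factor from the scale at which $T$ has to be covered.
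\end{abstract}

\section{Introduction}

This note is about reading Euclidean distances off a random arrangement of hyperplanes. Throughout, $a_1,\ldots,a_m$ are independent copies of the standard gaussian vector $G$ in $\R^n$, and $A$ is the matrix that has them as rows. The vector of shifts $\tau$ is uniform in $[-\lambda,\lambda]^m$ and independent of $A$. With the convention $\sign(0)=1$, put
$$
f(x)=\sign(Ax+\tau)\in\{-1,1\}^m
\qquad\text{and}\qquad
D(x,y)=\frac{\sqrt{2\pi}\lambda}{m}\,d_H(f(x),f(y)).
$$
The Hamming distance $d_H(f(x),f(y))$ counts the hyperplanes $\{u:\inr{a_i,u}+\tau_i=0\}$ that separate $x$ from $y$. In particular, $D$ satisfies the triangle inequality.

\begin{Definition}
We call $f$ a \emph{$\delta$-embedding} of $T\subset\R^n$ if
$$
\sup_{x,y\in T}\big|D(x,y)-\|x-y\|_2\big|\leq\delta .
$$
\end{Definition}

Such maps are used in data compression and in one-bit compressed sensing, where $m$ is the number of bits spent on each point. Bounds on $m$ involve two parameters. The first is the gaussian mean width $\ell_*(T)=\E\sup_{t\in T}|\inr{G,t}|$. The second is the covering number ${\cal N}(T,\theta)$, the least cardinality of a $\theta$-net $T_\theta\subset T$.

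The question goes back to Plan and Vershynin \cite{PV}. For subsets of the sphere, with the geodesic distance and hyperplanes through the origin, they showed that $m\sim\ell_*^2(T)/\delta^6$ suffices. Oymak and Recht \cite{OR} improved this to a bound in terms of a covering number and a local mean width. For arbitrary sets, the map $f$ was studied in \cite{DM,DS}, and the main theorem of Dirksen, Mendelson and Stollenwerk reads as follows.

\begin{Theorem}[{\cite[Theorem 1.7]{DMS}}]\label{thm:DMS}
For suitable absolute constants $c_0,\ldots,c_3>0$, let $T\subset\R^n$ have radius $R=\sup_{t\in T}\|t\|_2$ and suppose that
$$
0<\delta\leq \frac R2,\qquad \lambda\geq c_1R\sqrt{\log(R/\delta)},\qquad 0<\theta\leq \frac{c_0\delta}{\sqrt{\log(e\lambda/\delta)}}.
$$
Whenever
\begin{equation}\label{eq:m}
m\geq c_2\left(\lambda^2\frac{\log{\cal N}(T,\theta)}{\delta^2}+\lambda\frac{\ell_*^2((T-T)\cap\theta B_2^n)}{\delta^3}\right),
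\end{equation}
$f$ is a $\delta$-embedding of $T$ with probability at least $1-2\exp(-c_3\delta^2m/\lambda^2)$.
\end{Theorem}

We prove this for a larger range of $\theta$. No attempt is made to optimize the constants.

\begin{Theorem}\label{thm:main}
Take $c_0=10^{-3}$, $c_1=3$, $c_2=10^8$ and $c_3=10^{-2}$. Let $T\subset\R^n$ have radius $R$, and suppose that
$$
0<\delta\leq \frac R2,\qquad \lambda\geq c_1R\sqrt{\log(R/\delta)},\qquad 0<\theta\leq c_0\delta .
$$
If \eqref{eq:m} holds, then $f$ is a $\delta$-embedding of $T$ with probability at least $1-2\exp(-c_3\delta^2m/\lambda^2)$.
\end{Theorem}

The assumptions force $\lambda\geq\delta$, so Theorem~\ref{thm:main} contains Theorem~\ref{thm:DMS}.

The outline of the proof is that of \cite{OR,DMS}. Hoeffding's inequality takes care of a net, and the difficulty is to show that few hyperplanes separate a point $v$ of the net from \emph{any} nearby point $v+z$. Both papers do this with two estimates: few coordinates of $Av+\tau$ are small, and, uniformly in $z$, few coordinates of $Az$ are large. The second estimate concerns the $k$ largest coordinates of $Az$, and it is the source of the logarithm in $\theta$. In \cite{DMS} it is obtained by chaining and the majorizing measures theorem, and is one of three regularity conditions that $A$ must satisfy. In \cite{OR}, which treats the sphere and has the simplest argument we know of, it comes from Slepian's lemma, a bound on gaussian order statistics and concentration.

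\begin{tcolorbox}
Neither estimate is needed. Fix $k$ hyperplanes and the sides on which $v$ lies. If all of them separate $v$ from some $v+z$, then their shifts belong to a simplex whose size is determined by a single gaussian vector. The volume of that simplex is small enough to pay for a union bound over all the choices.
\end{tcolorbox}

Adding up the separation inequalities over $k$ coordinates is a step taken from \cite{OR}, where it is used to compare the $k$ smallest entries of one vector with the $k$ largest entries of another. Our contribution is to integrate over the shifts \emph{before} maximizing over the $k$ coordinates. The complete proof of Theorem~\ref{thm:main} is in Sections~\ref{sec:generic} and~\ref{sec:main}.

\vskip0.3cm

The paper \cite{DMS} also contains two lower bounds. The first applies to arbitrary random embeddings and is not revisited here. The second shows that the power $\delta^{-3}$ in \eqref{eq:m} is needed. As a complement, which plays no role in Theorem~\ref{thm:main}, we give a direct proof of a version of it in Section~\ref{sec:lower}. A convex body is a compact, convex, centrally symmetric set with nonempty interior.

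\begin{Theorem}\label{thm:lower}
Let $\delta,\lambda>0$, let $T\subset\R^n$ be a convex body of radius $R\geq13\delta$, and put $L=\ell_*((T-T)\cap\delta B_2^n)$. If $m\leq10^{-7}\lambda L^2/\delta^3$, then with probability at least $1-2\exp(-cL^2/\delta^2)$ some $x,y\in T$ satisfy
$$
\big|D(x,y)-\|x-y\|_2\big|\geq2\delta .
$$
Here $c>0$ is an absolute constant.
\end{Theorem}

\begin{Remark}
Theorem 1.10 of \cite{DMS} assumes a lower bound on $\lambda$ in place of ours on $R$, and has the exponent $\ell_*^2(T)/R^2$, which is at most $L^2/\delta^2$. Some assumption on $R$ is unavoidable: if $R\leq\delta/2$, $m$ is fixed and $\lambda\to\infty$, then with probability tending to one no hyperplane meets $T$, and the error is at most $\delta$. An assumption of this kind also appears in \cite{DSt}.
\end{Remark}

\section{A generic separation estimate}\label{sec:generic}

We begin with an estimate that holds for every matrix $A$ and uses only the randomness of $\tau$. For a nonempty bounded set $K\subset\R^n$, a point $v\in\R^n$ and an integer $k\geq1$, let
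$$
h_K(y)=\sup_{z\in K}|\inr{y,z}|
\qquad\text{and}\qquad
{\cal B}(v,K,k)=\big\{\exists z\in K:\ d_H(f(v),f(v+z))\geq k\big\}.
$$

\begin{Lemma}\label{lem:simplex}
For every fixed $A$,
$$
\PP_\tau\big({\cal B}(v,K,k)\big)\leq\frac{1}{(2\lambda)^k\,k!}\sum_{|I|=k}\ \sum_{\eps\in\{-1,1\}^I}h_K\Big(\sum_{i\in I}\eps_ia_i\Big)^k,
$$
where $I$ ranges over subsets of $\{1,\ldots,m\}$.
\end{Lemma}

\begin{proof}
Write $b_i=\inr{a_i,v}+\tau_i$. If the $i$-th hyperplane separates $v$ from $v+z$, then with $\eps_i=\sign(b_i)$ we have $0\leq\eps_ib_i\leq-\eps_i\inr{a_i,z}$. Add these inequalities over $k$ separating hyperplanes. It follows that on ${\cal B}(v,K,k)$ there are $I$ and $\eps$ for which
\begin{equation}\label{eq:simplex}
\eps_ib_i\geq0\quad(i\in I)
\qquad\text{and}\qquad
\sum_{i\in I}\eps_ib_i\leq h_K\Big(\sum_{i\in I}\eps_ia_i\Big).
\end{equation}
Now fix $I$ and $\eps$. The vector $(\eps_ib_i)_{i\in I}$ is uniformly distributed in a cube of volume $(2\lambda)^k$, and \eqref{eq:simplex} says that it falls in a fixed simplex of volume $h_K(\sum_{i\in I}\eps_ia_i)^k/k!$. A union bound finishes the proof.
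\end{proof}

\subsection{The gaussian case}

We use gaussian concentration in the following form \cite[Theorem 5.6]{BLM}: if $F:\R^n\to\R$ is $\theta$-Lipschitz, then
\begin{equation}\label{eq:conc}
\PP\big(F(G)\geq\E F(G)+\theta u\big)\leq e^{-u^2/2}\qquad(u\geq0).
\end{equation}

\begin{Corollary}\label{cor:local}
If $K\subset\theta B_2^n$, then
$$
\PP\big({\cal B}(v,K,k)\big)\leq\left[\frac{e^2m}{\lambda k}\left(\frac{\ell_*(K)}{\sqrt k}+2\theta\right)\right]^k.
$$
\end{Corollary}

\begin{proof}
Take expectations in Lemma~\ref{lem:simplex}. There are at most $2^km^k/k!$ terms, and each $\sum_{i\in I}\eps_ia_i$ is distributed as $\sqrt k\,G$. Since $k!\geq(k/e)^k$,
$$
\PP\big({\cal B}(v,K,k)\big)\leq\frac{m^kk^{k/2}\,\E h_K(G)^k}{\lambda^k(k!)^2}
\leq\left[\frac{e^2m}{\lambda k}\cdot\frac{\|h_K(G)\|_{L_k}}{\sqrt k}\right]^k.
$$
The function $h_K$ is $\theta$-Lipschitz and $\E h_K(G)=\ell_*(K)$. Integrating \eqref{eq:conc} shows that the variable $Z=(h_K(G)-\ell_*(K))_+/\theta$ has $\E Z^{2k}\leq2^kk!\leq(2k)^k$. Hence $\|h_K(G)\|_{L_k}\leq\ell_*(K)+\theta\sqrt{2k}$.
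\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first compute the mean of $D$, by a shortened form of the calculation in \cite[Lemma 2.2]{DMS}. If $g$ is a standard gaussian variable, $\|x\|_2\leq r$ and $t\geq0$, then
\begin{equation}\label{eq:tail}
\E\big(|\inr{G,x}|-t\big)_+\leq r\,\E|g|\mathbf{1}_{\{|g|>t/r\}}=\sqrt{2/\pi}\,re^{-t^2/2r^2}.
\end{equation}

\begin{Lemma}\label{lem:mean}
For $x,y\in RB_2^n$ we have $\big|\E D(x,y)-\|x-y\|_2\big|\leq2Re^{-\lambda^2/2R^2}$.
\end{Lemma}

\begin{proof}
Up to a null event, the first hyperplane separates $x$ from $y$ exactly when $-\tau_1$ lies in the interval $S$ with endpoints $\inr{a_1,x}$ and $\inr{a_1,y}$. Therefore
$$
\E D(x,y)=\sqrt{\pi/2}\,\E\big|S\cap[-\lambda,\lambda]\big|,
\qquad\text{while}\qquad
\|x-y\|_2=\sqrt{\pi/2}\,\E|S|.
$$
The part of $S$ outside $[-\lambda,\lambda]$ has length at most $(|\inr{a_1,x}|-\lambda)_++(|\inr{a_1,y}|-\lambda)_+$, and \eqref{eq:tail} applies.
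\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T_\theta\subset T$ be a $\theta$-net of cardinality $N={\cal N}(T,\theta)$, and put $q=\delta^2m/\lambda^2$. By \eqref{eq:m}, $\log N\leq q/c_2$.

Consider first two points $v,w\in T_\theta$. By Lemma~\ref{lem:mean}, $\E D(v,w)$ differs from $\|v-w\|_2$ by at most $2R(\delta/R)^{9/2}\leq\delta/4$. Hoeffding's inequality \cite[Theorem 2.8]{BLM} states that an average of $m$ independent indicators deviates from its mean by more than $u$ with probability at most $2e^{-2mu^2}$. Apply it with $u=\delta/(4\sqrt{2\pi}\lambda)$ to each of the $\binom N2$ pairs. Outside an event of probability $N^2e^{-q/16\pi}$,
\begin{equation}\label{eq:net}
\big|D(v,w)-\|v-w\|_2\big|\leq\delta/2\qquad\text{for all }v,w\in T_\theta.
\end{equation}

Next, let $K=(T-T)\cap\theta B_2^n$ and $k=\lceil\delta m/(16\lambda)\rceil$. By \eqref{eq:m}, the bracket in Corollary~\ref{cor:local} is at most
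$$
\frac{16e^2}{\delta}\left(4\ell_*(K)\sqrt{\frac{\lambda}{\delta m}}+2\theta\right)\leq16e^2\left(\frac{4}{\sqrt{c_2}}+2c_0\right)\leq\frac1e .
$$
Thus, outside an event of probability $Ne^{-k}$, none of the events ${\cal B}(v,K,k)$, $v\in T_\theta$, occurs. In that case
\begin{equation}\label{eq:local}
D(v,v+z)\leq\frac{\sqrt{2\pi}\lambda(k-1)}{m}\leq\frac\delta6\qquad\text{for all }v\in T_\theta,\ z\in K.
\end{equation}

Any $x,y\in T$ can be written as $x=v+z$ and $y=w+z'$ with $v,w\in T_\theta$ and $z,z'\in K$. By \eqref{eq:net}, \eqref{eq:local} and the triangle inequality,
$$
\big|D(x,y)-\|x-y\|_2\big|\leq\frac\delta2+2\cdot\frac\delta6+2\theta\leq\delta .
$$
Finally, $k\geq q/16$ because $\lambda\geq\delta$. The two exceptional events therefore have total probability at most $2N^2e^{-q/16\pi}\leq2e^{-q/100}$.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

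As in \cite{DMS}, we look at the hyperplanes with small shifts. If there are many, we find two close points that are separated too often. The Dvoretzky--Milman theorem is used for this in \cite{DMS}; we instead maximize the sum of the normals over $T\cap\delta B_2^n$. If there are few, two distant points are separated too rarely. A related argument for the second kind of failure appears in \cite{CMY}.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put $K=T\cap\delta B_2^n$, $\ell=\ell_*(K)$ and $d=\ell^2/\delta^2$. Since $T-T=2T$, we have $L\leq2\ell$. The values of $D$ are multiples of $\Delta=\sqrt{2\pi}\lambda/m$, so if $\Delta\geq4\delta$, any two points of $T$ at distance $2\delta$ will do. Otherwise let $k=\lceil8\delta/\Delta\rceil$. Then
$$
8\delta\leq k\Delta\leq12\delta
\qquad\text{and}\qquad
1\leq k\leq2\cdot10^{-6}d,
$$
where the last inequality follows from the assumption on $m$. Set $t=\ell/(4\sqrt k)$ and $J=\{i:|\tau_i|\leq t\}$.

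\medskip\noindent\underline{Many small shifts: $|J|\geq k$.} Condition on $\tau$, fix $I\subset J$ with $|I|=k$, and let $\bar a=k^{-1}\sum_{i\in I}a_i$. Choose $z\in K$, as a measurable function of $\bar a$, with $\inr{\bar a,z}=h_K(\bar a)$. The vector $\bar a$ is distributed as $G/\sqrt k$, so \eqref{eq:conc} for $-h_K$ gives $\inr{\bar a,z}>2t$ with probability at least $1-e^{-d/8}$.

The gaussian family $(a_i-\bar a)_{i\in I}$ is independent of $\bar a$. Given $\bar a$, the vector $w=(\inr{a_i-\bar a,z})_{i\in I}$ is therefore $\|z\|_2$ times an orthogonal projection of a standard gaussian vector in $\R^k$. Apply \eqref{eq:conc} to the Euclidean norm with $u=\sqrt d/12\geq\sqrt k$. It shows that $\|w\|_2\leq\ell/6$ with probability at least $1-e^{-d/288}$, and then at most $4k/9$ coordinates of $w$ have $|w_i|\geq t$.

When both events occur, at least $k/2$ indices $i\in I$ satisfy $\inr{a_i,z}>t\geq|\tau_i|$. These hyperplanes separate $z$ from $-z$, so
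$$
D(z,-z)\geq k\Delta/2\geq4\delta\geq\|2z\|_2+2\delta .
$$

\medskip\noindent\underline{Few small shifts: $|J|<k$.} Fix $x\in T$ with $\|x\|_2=13\delta$. A hyperplane with $i\notin J$ can separate $x$ from $-x$ only if $t<|\tau_i|\leq|\inr{a_i,x}|$. Without any conditioning these $m$ events are independent, and by \eqref{eq:tail} each has probability at most $p=(13\delta/\lambda)e^{-d/(5408k)}$. The probability that at least $k$ of them occur is at most
$$
(emp/k)^k\leq12^ke^{-d/5408}\leq e^{-d/6000}.
$$
If fewer than $k$ occur and $|J|<k$, then
$$
D(x,-x)\leq2k\Delta\leq24\delta=\|2x\|_2-2\delta .
$$

In total, the conclusion fails with probability at most $e^{-d/8}+e^{-d/288}+e^{-d/6000}$. This is at most $2e^{-d/6000}$ because $d\geq5\cdot10^5$, and $d\geq L^2/(4\delta^2)$.
\end{proof}

\subsection{A counterexample}

Let $\delta\leq1/13$ and $n>\delta^{-2}+1$, and take $T=[-1,1]\times\delta B_2^{n-1}$, a special case of the products of balls considered in \cite{DMS}. Both $\ell_*(T)$ and $L$ are of order $\delta\sqrt n$. By Theorem~\ref{thm:lower}, a $\delta$-embedding of $T$ requires $m\gtrsim\lambda\ell_*^2(T)/\delta^3$ when $\delta$ is small. This recovers the conclusion of \cite{DMS} that, for $\lambda$ at least of the order of the radius, $m\sim\ell_*^2(T)/\delta^2$ hyperplanes do not suffice in general.

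\end{document}
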